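\documentclass[oneside]{amsart}

\usepackage[letterpaper,body={14cm,21cm}]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}

\newcommand{\C}{\operatorname{C}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Autcent}{\operatorname{Autcent}}

\begin{document}

\title{On abelian $p$-groups which are automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We show that a non-trivial abelian $p$-group which is the automorphism group of a finite group is obtained from a group $\Hom(A,B)$ by lengthening at most one cyclic factor, and we realize a large class of groups of this form. The family of V. K. Jain and M. K. Yadav [Israel J. Math., {\bf 189} (2012), 225--236] corresponds to the pair $A=\C_p^4$, $B=\C_p^3$. We then prove that, for $k\ge b\ge 1$, the group $\C_{p^k}\times \C_{p^b}^{\,n-1}$ is the automorphism group of a finite group if and only if $n\ge 12$ and $n$ is neither a prime nor twice a prime. For the same values of $n$, and for no others, the $n$-th direct power of every abelian group of odd order is an automorphism group.
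\end{abstract}

\maketitle

\section{Introduction}

All groups in this paper are finite, and $p$ is an odd prime. We write $\Z(G)$, $\gamma_2(G)$ and $\Phi(G)$ for the center, the commutator subgroup and the Frattini subgroup of a group $G$. The automorphisms which act trivially on $G/\Z(G)$ are called \emph{central}, and they form the group $\Autcent(G)$. If $\Aut(G)$ is abelian, then $\Aut(G)=\Autcent(G)$. A group is \emph{purely non-abelian} if its only abelian direct factor is the trivial one. Let $X$ be an abelian $p$-group of exponent $p^b>1$, written as a direct product of cyclic groups. We denote the number of factors by $\rk(X)$, and the number of factors of order $p^b$ by $t(X)$. The product of all factors of one given order is a \emph{homocyclic component} of $X$. For $k\ge b$, we denote by $X^{[k]}$ the group obtained from $X$ by replacing one factor $\C_{p^b}$ with $\C_{p^k}$. In particular $X^{[b]}=X$.

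The first non-abelian group with abelian automorphism group was found by G. A. Miller \cite{Mi13} in 1913. Special $p$-groups of odd order with this property were constructed by H. Heineken and H. Liebeck \cite{HL74}, D. Jonah and M. Konvisser \cite{JK75}, B. Earnley \cite{Ea75} and M. Morigi \cite{Mo94}, among others. Morigi \cite{Mo95} proved that a non-abelian $p$-group with abelian automorphism group needs at least four generators. P. Hegarty \cite{He95}, and independently G. Ban and S. Yu \cite{BY98}, proved that the automorphism group of such a group has order at least $p^{12}$.

A. Mahalanobis \cite{Ma08} conjectured that all these groups are special. V. K. Jain and M. K. Yadav \cite[Theorem A]{JY12} gave, for every $n\ge3$, a non-special $4$-generated group of order $p^{n+5}$ and exponent $p^n$ with abelian automorphism group of order $p^{n+10}$. Further types of non-special examples are due to Jain, P. K. Rai and Yadav \cite{JRY13}, A. Caranti \cite{Ca15}, and R. D. Kitture and Yadav \cite{KYa}, who also corrected two of the constructions in \cite{Ca15}. The survey \cite{KYb} points out that non-special examples are already contained in \cite[Remark 2]{JK75}. These papers give particular families of examples, and so leave open the following general problem. Its elementary abelian case is part of Problem 722 of Y. Berkovich and Z. Janko \cite{BJ08}.

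\vspace{.15in}
\noindent{\bf Problem.} \emph{Determine the abelian $p$-groups which are isomorphic to $\Aut(G)$ for some finite group $G$.}
\vspace{.15in}

In Section 2 we deduce from the work of J. E. Adney and T. Yen \cite{AY65} that every non-trivial group of this kind has the form $\Hom(A,B)^{[k]}$, where $A$ and $B$ are abelian $p$-groups of the same exponent. Our first theorem, proved in Section 3, is a converse for a wide range of $A$ and $B$.

\begin{thma}
Let $A$ and $B$ be abelian $p$-groups of exponent $p^b>1$, and let $k\ge b$. Put $d=t(A)$ and $r=t(B)$. Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $B$ is homocyclic, $3\le r\le d$, and every homocyclic component of $A$ has rank at least $4$;
\item[(ii)] $r\ge5$ and $d\ge \rk(B)+2$.
\end{enumerate}
Then there exists a $p$-group $G$ of exponent $p^{k+b}$ such that
\[G/\Z(G)\cong A,\qquad \Z(G)\cong B^{[k]},\qquad \Aut(G)\cong\Hom(A,B)^{[k]}.\]
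In particular $\Aut(G)$ is abelian, and $G$ is not special if $k>1$.
\end{thma}

The choice $A=\C_p^4$, $B=\C_p^3$, $k=n-1$ gives \cite[Theorem A]{JY12}. In Section 4 we combine Theorem A with a non-existence result, and solve the Problem for all groups which are homocyclic apart from at most one longer factor.

\begin{thmb}
Let $n\ge1$ and $k\ge b\ge1$. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\C_{p^k}\times\C_{p^b}^{\,n-1}$ is the automorphism group of a finite group;
\item[(ii)] $n\ge12$, and $n$ is neither a prime nor twice a prime;
\item[(iii)] for every abelian group $X$ of odd order, the direct power $X^n$ is the automorphism group of a finite group.
\end{enumerate}
\end{thmb}

Thus the elementary abelian group of order $p^n>1$ is an automorphism group exactly for $n=12,15,16,18,20,21,24,25,27,28,30,\dots$. By Theorem \ref{shape} below, the case $b=1$ of Theorem B lists all abelian automorphism groups of non-abelian $p$-groups with elementary abelian commutator subgroup, which is the setting of \cite{JY12}. To our knowledge no such classification was available before. We do not solve the Problem for arbitrary abelian $p$-groups, as there is a gap between the necessary condition of Theorem \ref{shape} and the sufficient conditions of Theorem A.

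Jain and Yadav \cite[Theorem B]{JY12} also answered a question of I. Malinowska \cite{Ma02} by giving purely non-abelian groups of order $p^{n+7}$ and exponent $p^n$, $n\ge3$, for which $\Aut(G)=\Autcent(G)$ is non-abelian. Other examples appear in \cite{Ca15}. In Section 5 we lower the order.

\begin{thmc}
For every $n\ge3$ there exists a purely non-abelian group $G$ of order $p^{n+6}$ and exponent $p^n$ such that $\Aut(G)=\Autcent(G)$ is non-abelian.
\end{thmc}

As in \cite{HL74, Ca15}, we study an automorphism through the linear maps which it induces on $G/\Z(G)$ and $\gamma_2(G)$. As in \cite{JK75}, we determine these maps by producing many characteristic subgroups. No machine computation is used.

\section{The structure of $\Aut(G)$ when it is abelian}

In this section we find the general form of an abelian automorphism group of odd prime power order.

We use the correspondence of R. Baer \cite{Ba38} throughout. A $p$-group $G$ of class at most $2$ becomes a Lie ring $L$ when we put $x+y=xy[x,y]^{-1/2}$ and take the commutator as bracket. Every Lie ring of $p$-power order and class at most $2$ arises in this way. The group and the Lie ring have the same automorphisms, the same element orders, the same center $Z$ and the same central quotient. Moreover $\gamma_2(G)=L':=[L,L]$ and $\Phi(G)=pL+L'$. For an additive group $X$ we put $\Omega_i(X)=\{x\in X\mid p^ix=0\}$.

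We regard $N=\Hom(L/L',Z)$ as a ring of additive endomorphisms of $L$. The central automorphisms are the invertible maps of the form $1+\varphi$ with $\varphi\in N$. We need the following parts of \cite[Theorems 1 and 4]{AY65}.

\begin{thm}\label{AY}
Let $G$ be a purely non-abelian $p$-group of class $2$. Let $p^b$ be the exponent of $L'$, and let $p^k$ be the smaller of the exponents of $Z$ and $L/L'$.
\begin{enumerate}
\item[(a)] $\Autcent(G)=1+N$.
\item[(b)] If $\Autcent(G)$ is abelian, then $\Omega_k(Z)=p^bL+L'$. If in addition $k>b$, then $p^b(L/L')$ is cyclic.
\end{enumerate}
\end{thm}

Note that $k\ge b$, and that $\Autcent(G)$ is abelian if and only if $N$ is commutative.

\begin{lemma}\label{circle}
Let $G$ be a purely non-abelian $p$-group of class $2$. If $N$ is commutative, then $\Autcent(G)$ is isomorphic to the additive group of $N$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_d\in L$ map to a basis of $L/L'$. For $\psi\in N$, let $\psi_j\in N$ agree with $\psi$ on $x_j$ and vanish on the other $x_i$. Let $\varphi,\psi\in N$, and write $\varphi(x_j)\equiv\sum_i c_{ij}x_i$ modulo $L'$. For $i\ne j$ we have $\psi_i\varphi(x_j)=\varphi\psi_i(x_j)=0$. Hence $\psi\varphi(x_j)=c_{jj}\psi(x_j)$, that is, $\psi\varphi=\sum_jc_{jj}\psi_j$. We also have $\varphi_j^2=c_{jj}\varphi_j$. If $c_{jj}$ were prime to $p$, then a multiple of $\varphi_j$ would be a non-zero idempotent $e$, and $1-e$ would not be invertible. This contradicts Theorem \ref{AY}(a). So $N^2\subseteq pN$.

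Since $p\ge3$, the binomial theorem now gives $(1+\varphi)^p\equiv1+p\varphi$ modulo $p^{i+2}N$ for $\varphi\in p^iN$, $i\ge0$. By descending induction on $i$, the $p$-th powers of the elements of $1+p^iN$ form the group $1+p^{i+1}N$. Thus the group of $p^i$-th powers in $1+N$ has order $|p^iN|$ for every $i$. These orders determine an abelian $p$-group.
\end{proof}

\begin{thm}\label{shape}
Let $H$ be a finite group such that $\Aut(H)$ is a non-trivial abelian $p$-group. Then $H\cong G$ or $H\cong G\times\C_2$, where $G$ is a purely non-abelian $p$-group of class $2$ and $\Aut(G)\cong\Aut(H)$. With the notation of Theorem \ref{AY}, put
\[R=p^bL+L',\qquad A=L/R,\qquad B=\Omega_b(Z).\]
Then $A$ and $B$ have exponent $p^b$, $t(A)\ge2$, $\rk(A)\ge4$, $R\cong B^{[k]}$, and
\[\Aut(G)\cong\Hom(A,B)^{[k]}.\]
Every automorphism of $G$ acts trivially on $A$.
\end{thm}

\begin{proof}
As $H/\Z(H)$ is an abelian $p$-group, $H=G\times Q$ with $G$ a $p$-group of class at most $2$ and $Q$ an abelian $p'$-group. An abelian group of order greater than $2$ has an automorphism of order $2$. Hence $|Q|\le2$ and $G\ne 1$ is purely non-abelian.

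By Theorem \ref{AY}, $R=\Omega_k(Z)$. Every element of $N$ has its image in $R$, which proves the last assertion. By Lemma \ref{circle}, $\Aut(G)\cong\Hom(L/L',R)$. Two elements whose bracket has order $p^b$ generate a subgroup $\C_{p^b}^2$ of $A$, so $t(A)\ge2$. Since $R\le pL+L'$, we have $\rk(A)\ge4$ by Morigi's theorem \cite{Mo95} quoted in the introduction. The group $B$ contains $L'$, so it has exponent $p^b$.

If $k=b$, then $R=B$ and $\Hom(L/L',R)=\Hom(A,B)$. Let $k>b$. Then $L/L'=\gen{x_1+L'}\oplus A_0$, where $p^bA_0=0$ and $x_1+L'$ has order at least $p^k$. The group $R=\gen{p^bx_1}+L'$ has exponent $p^k$. So $p^bx_1$ has order $p^k$, and
\begin{equation}\label{Rsplit}
R=\gen{p^bx_1}\oplus W,\qquad B=\gen{p^kx_1}\oplus W,
\end{equation}
where $W$, being isomorphic to a quotient of $L'$, satisfies $p^bW=0$. Hence $R\cong B^{[k]}$, $A\cong\C_{p^b}\times A_0$, and $\Hom(L/L',R)\cong R\times\Hom(A_0,B)\cong\Hom(A,B)^{[k]}$.
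\end{proof}

\section{Groups $G$ with prescribed abelian $\Aut(G)$}

In this section we construct the groups of Theorem A. Their central quotient is an orthogonal sum $U\oplus T$. The summand $U$ is rigid by itself. It forces every automorphism to preserve two alternating forms and two linear forms on $T$, and these suffice to make $T$ rigid.

Fix $k\ge b\ge1$ and put $\Lambda=\mathbb Z/p^b\mathbb Z$. When we define an alternating bracket on a basis, all brackets not determined by the given ones are zero.

Let $s\ge2$, let $D$ be the free $\Lambda$-module with basis $w_0,\dots,w_s$, and put $Y=\gen{w_1,\dots,w_s}$. Let $U_s$ be the free $\Lambda$-module with basis $z,u_0,\dots,u_s$ and bracket
\begin{equation}\label{core1}
\begin{gathered}
{}[z,u_i]=w_{i+1}\quad(0\le i\le s-1),\\
[z,u_s]=[u_0,u_s]=w_s,\qquad [u_{s-1},u_s]=w_0.
\end{gathered}
\end{equation}
The bracket of $U_2$ is a variant of the one used in \cite[Section 2]{JY12}. For $s=2$ we also need the free module $U^*$ with basis $z,z',u_0,u_1,u_2$ and bracket
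\begin{equation}\label{core2}
\begin{gathered}
{}[z',z]=w_1,\qquad [u_1,u_2]=w_0,\\
[z',u_1]=[z,u_0]=[z,u_2]=[u_0,u_1]=w_2.
\end{gathered}
\end{equation}
Throughout this section $U$ is one of $U_s$ and $U^*$. Clearly $[U,U]=D$. Put
\[Q=\{u\in U\mid [u,U]\le\gen{w_0,w_1}\}.\]

\begin{lemma}\label{lemU}
The bracket on $U$ is non-degenerate, and the following hold.
\begin{enumerate}
\item[(a)] If $U=U_s$, then $Q=0$, $[z+u_s,U]=D$, and the centralizer of $z+u_s$ in $U$ is $\gen{z+u_s}$.
\item[(b)] If $U=U^*$, then $Q=\gen{z_0}$, where $z_0=u_0-u_2-z'$. Moreover $[z,z_0]=w_1$ and $[z_0,u_1]=w_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $u=cz+\sum c_iu_i\in Q$. Bracketing with $u_1$, $u_s$, $u_0$ and $z$, in this order, gives $c=0$, $c_0=0$, $c_s=0$ and $c_1=\dots=c_{s-1}=0$. The brackets of $z+u_s$ with $u_0,\dots,u_s$ are $w_1-w_s$, then $w_{i+1}$ for $1\le i\le s-2$, then $w_s-w_0$ and $w_s$. They form a basis of $D$, and (a) follows.

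(b) For $u=cz+c'z'+\sum c_iu_i$, the $w_2$-coordinates of the brackets of $u$ with $z',u_2,u_1,z,u_0$ are $-c_1$, $c$, $c'+c_0$, $-c_0-c_2$, $c-c_1$. They all vanish exactly when $u=c_0z_0$. The two brackets in (b) are read off from \eqref{core2}.

Non-degeneracy follows in both cases, as the radical lies in $Q$.
\end{proof}

Let $E=\gen{v_1}\oplus\dots\oplus\gen{v_\ell}$ be an abelian $p$-group of exponent less than $p^b$. Let $T=\gen{y_1}\oplus\dots\oplus\gen{y_m}$, where $y_j$ has order $p^{e_j}$ and $b\ge e_1\ge\dots\ge e_m\ge1$. Both groups may be zero. We assume:
\begin{enumerate}
\item[(T1)] if $T\ne0$, then $m\ge2$ and $e_1=e_2$;
\item[(T2)] if $T\ne0$ and $U=U^*$, then $m\ge4$ and $e_1=e_2=e_3=e_4<b$;
\item[(T3)] if $E\ne0$, then $s\ge3$, $m\ge\ell+2$ and $e_{\ell+2}=b$.
\end{enumerate}
Define a bracket $T\times T\to D\oplus E$ by
\begin{equation}\label{tail}
[y_j,y_{j+1}]=p^{b-e_{j+1}}w_0+v_{j-1},\qquad [y_j,y_{j+2}]=p^{b-e_{j+2}}w_1,
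\end{equation}
where $v_i=0$ unless $1\le i\le\ell$. If $E\ne0$, then $[T,T]=\gen{w_0,w_1}\oplus E$.

Let $\beta_0$ and $\beta_1$ be the $w_0$- and $w_1$-coordinates of this bracket. Define $\chi_j:T\to\Lambda$ by $\chi_j(\sum c_iy_i)=p^{b-e_j}c_j$. An element of $T$ is zero if all the $\chi_j$ vanish on it. For $y\in T$ we have
\begin{equation}\label{beta}
\begin{aligned}
\beta_0(y,y_j)&=p^{e_{j-1}-e_j}\chi_{j-1}(y)-\chi_{j+1}(y),\\
\beta_1(y,y_j)&=p^{e_{j-2}-e_j}\chi_{j-2}(y)-\chi_{j+2}(y),
\end{aligned}
\end{equation}
where terms with an index outside $\{1,\dots,m\}$ are zero.

\begin{lemma}\label{lemT}
Let $T\ne0$.
\begin{enumerate}
\item[(a)] The bracket on $T$ is non-degenerate.
\item[(b)] An automorphism of $T$ preserving $\beta_0,\beta_1,\chi_1$ and $\chi_2$ is the identity.
\item[(c)] Suppose $e_1=e_2=e_3=e_4$. If $y,y'\in T$ satisfy $\beta_0(y,\cdot)=\beta_1(y',\cdot)=0$ and $\beta_1(y,\cdot)=\beta_0(y',\cdot)$, then $y=0$.
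\end{enumerate}
\end{lemma}

\begin{proof}
The first formula in \eqref{beta} shows, by induction on $j$, that
\begin{equation}\label{inj}
\beta_0(y,\cdot)=0\ \text{ and }\ \chi_1(y)=0\quad\text{imply}\quad y=0.
\end{equation}

(a) If $[y,T]=0$, then $\chi_3(y)=-\beta_1(y,y_1)=0$ and $\chi_1(y)-\chi_3(y)=\beta_0(y,y_2)=0$. So $y=0$ by \eqref{inj}.

(b) Let $g$ be such an automorphism, and suppose that it preserves $\chi_1,\dots,\chi_{j+1}$, where $1\le j\le m$. Then it preserves $\beta_0(\cdot,y_j)$, so $\beta_0(gy,gy_j)=\beta_0(y,y_j)=\beta_0(gy,y_j)$ for all $y$. As $\chi_1(gy_j-y_j)=0$, \eqref{inj} gives $gy_j=y_j$. Hence $g$ preserves $\beta_1(\cdot,y_j)$, and therefore $\chi_{j+2}$. By induction $g$ fixes every $y_j$.

(c) From $\beta_0(y,y_2)=\beta_0(y,y_4)=0$ we get $\chi_1(y)=\chi_3(y)=\chi_5(y)$. Thus
\[\chi_2(y')-\chi_4(y')=\beta_0(y',y_3)=\beta_1(y,y_3)=0.\]
Also $\chi_4(y')=-\beta_1(y',y_2)=0$, so $\chi_2(y')=0$. Now $\chi_3(y)=-\beta_1(y,y_1)=-\beta_0(y',y_1)=0$. Hence $\chi_1(y)=0$, and \eqref{inj} applies.
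\end{proof}

Put $V=U\oplus T$ with $[U,T]=0$. Let $L$ be the abelian group obtained from $D\oplus E$ by adjoining one generator for each basis element of $V$, denoted by the same letter, subject to
\begin{equation}\label{group}
\begin{gathered}
p^bz=p^bz'=0,\qquad p^bu_i=w_i\quad(1\le i\le s),\\
p^{e_1}y_1=w_{s-1},\qquad p^{e_2}y_2=w_s,\qquad p^{e_j}y_j=v_{j-2}\quad(j\ge3),
\end{gathered}
\end{equation}
and to one of the two relations
\[p^{k+b}u_0=0\quad\text{(type I)},\qquad\qquad p^ku_0=w_0\quad\text{(type II)}.\]
Relations involving absent generators are omitted. We allow type II only when $E=0$.

Put $W=D\oplus E$ in type I and $W=Y$ in type II. Then $L=\gen{u_0}\oplus L_0$, where $u_0$ has order $p^{k+b}$, and $L_0$ is generated by $W$ and the adjoined generators other than $u_0$. We have $p^bL_0\le Y\oplus E$. Put
\[Z=\gen{p^bu_0}\oplus W.\]
Then $D\oplus E\le Z$ and $L/Z=V$. The bracket $V\times V\to D\oplus E$ makes $L$ a Lie ring of class $2$ and exponent $p^{k+b}$, with $L'=D\oplus E$. By Lemmas \ref{lemU} and \ref{lemT}(a) its center is $Z$. For the rest of this section, $G$ denotes the corresponding group.

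Let $\alpha$ be an automorphism of $L$. Let $g$ and $h$ be the maps it induces on $V$ and $L'$, so that $[gv,gv']=h[v,v']$. We call a subgroup of $V$ or $L'$ \emph{invariant} if it is mapped onto itself by $g$ or $h$.

Let $V_0=L_0/W$ be the image of $L_0$ in $V$, and define $f:V_0\to Y\oplus E$ by $f(x+W)=p^bx$. If $x\in L$ and $p^bx\in Y\oplus E$, then $x\in\gen{p^ku_0}+L_0$. So the image of $x$ in $V$ lies in $V_0$, and $f$ takes the value $p^bx$ on it. Therefore
\begin{equation}\label{equiv}
v\in V_0\ \text{ and }\ hf(v)\in Y\oplus E\quad\text{imply}\quad gv\in V_0\ \text{ and }\ f(gv)=hf(v).
\end{equation}

The next proof uses self-adjoint idempotents, which are the tool of J. B. Wilson \cite{Wi09} for studying central decompositions.

\begin{prop}\label{split}
The subgroups $U$ and $T$ are invariant.
\end{prop}

\begin{proof}
We may assume $T\ne0$. Let $\pi$ be the projection of $V$ onto $U$ along $T$, and put $\sigma=g\pi g^{-1}$. Then $\sigma V=gU$, and $[\sigma v,v']=[v,\sigma v']$ for all $v,v'\in V$. Hence $\sigma$ maps
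\[\{v\in V\mid[v,V]\le\gen{w_0,w_1}\oplus E\}=Q\oplus T\]
into itself.

We claim that $\sigma T\le T$. For $U=U_s$ this is clear, since $Q=0$. For $U=U^*$ there is a homomorphism $\lambda:T\to\Lambda$ with $\sigma y\in\lambda(y)z_0+T$. Let $\tau(u)$ be the $T$-component of $\sigma u$, for $u\in U$. Then
\[[\tau(u),y]=[u,\sigma y]=\lambda(y)[u,z_0]\qquad(y\in T).\]
By Lemma \ref{lemU}(b), the elements $\tau(z)$ and $\tau(-u_1)$ satisfy the hypotheses on $y$ and $y'$ in Lemma \ref{lemT}(c), and $\beta_1(\tau(z),\cdot)=\lambda$. So $\lambda=0$, and the claim holds.

It follows that $[\sigma U,T]=[U,\sigma T]=0$, whence $\sigma U\le U$ and $gU=\sigma U\oplus\sigma T$. We show that $\sigma T=0$. If $U=U^*$, then $\sigma T$ is a direct summand of the free $\Lambda$-module $gU$ and has exponent less than $p^b$, so it is zero.

Let $U=U_s$, and write $a=g(z+u_s)=a'+a''$ with $a'\in\sigma U$ and $a''\in\sigma T$. Both $a'$ and $a''$ centralize $a$, so they lie in $\gen a$ by Lemma \ref{lemU}(a). Since $\gen a$ is a cyclic $p$-group and $\gen{a'}\cap\gen{a''}=0$, one of them is zero. If $a\in T$, then $hD=[a,gU]\le\gen{w_0,w_1}\oplus E$. This is impossible, because $p^{b-1}hD$ has rank $s+1\ge3$ and $p^{b-1}E=0$. So $a\in U$. Then $\sigma T$ centralizes $a$, and $\sigma T\le\gen a\cap T=0$.

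Thus $gU=U$. The centralizer $T$ of $U$ is then invariant too.
\end{proof}

\begin{prop}\label{rigid}
The map $g$ is the identity on $U$, and $h$ is the identity on $D$.
\end{prop}

\begin{proof}
As $D=[U,U]$, it is enough to prove the first assertion. Put $U_0=U\cap V_0$, and let $K$ be the kernel of $f$ on $U_0$. Then $K=\gen z$ if $U=U_s$, and $K=\gen{z,z'}$ if $U=U^*$. By \eqref{equiv} and Proposition \ref{split}, $K$ is invariant. Hence so is $[K,U]=Y$. Since $f(U_0)=Y$, \eqref{equiv} shows that $U_0$ is invariant and that $fg=hf$ on $U_0$. The subgroup $P=\{u\in U\mid[u,U]\le Y\}$ is also invariant. In what follows, $f^{-1}$ denotes the preimage in $U_0$.

\smallskip
\noindent{\bf Case $U=U_s$.} Put $P_j=\gen{z,u_0,\dots,u_j}$, so that $P=P_{s-2}$. For $1\le j\le s-2$ we have
\[P_{j-1}=\{u\in P_j\mid[K,u]\le f(P_j\cap U_0)\}.\]
So $P_0=\gen{z,u_0}$ is invariant. We have $[K,P_0]=\gen{w_1}$, $f^{-1}\gen{w_i}=\gen{z,u_i}$, and $[K,\gen{z,u_i}]=\gen{w_{i+1}}$ for $i<s$. Hence every $\gen{z,u_i}$ is invariant, and
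\[gz=\zeta z,\qquad gu_i=\lambda_iu_i+\mu_iz\quad(0\le i\le s),\qquad hw_i=\lambda_iw_i\quad(1\le i\le s),\]
with $\zeta$ and the $\lambda_i$ units of $\Lambda$. The relation $[z,u_s]=w_s$ gives $\zeta=1$. The relations $[z,u_i]=w_{i+1}$ then show that all $\lambda_i$ have a common value $\lambda$. For $1\le i\le s-1$, the relation $[u_0,u_i]=0$ gives $\mu_0w_{i+1}-\mu_iw_1=0$, so $\mu_0=\mu_i=0$. Finally $[u_0,u_s]=w_s$ gives $\lambda^2w_s-\lambda\mu_sw_1=\lambda w_s$. So $\lambda=1$ and $\mu_s=0$.

\smallskip
\noindent{\bf Case $U=U^*$.} Here $P=\gen{z,z',u_0}$. The following subgroups are invariant:
\begin{gather*}
[K,K]=\gen{w_1},\qquad f^{-1}\gen{w_1}=\gen{z,z',u_1},\\
\{u\in K\mid[u,P]\le\gen{w_1}\}=\gen{z'}.
\end{gather*}
So is the centralizer $\gen{z',u_0,u_2}$ of $z'$ in $U$, and so are its intersections $\gen{z',u_0}$ and $\gen{z',u_2}$ with $P$ and $U_0$. Therefore
\begin{gather*}
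gz'=\zeta'z',\qquad gz=\zeta z+\mu z',\qquad gu_1=\lambda_1u_1+\mu_1z'+\nu z,\\
gu_i=\lambda_iu_i+\mu_iz'\quad(i=0,2),\qquad hw_i=\lambda_iw_i\quad(i=1,2),
\end{gather*}
with $\zeta,\zeta'$ and the $\lambda_i$ units. Applying $\alpha$ to the relations on the left, in the order given, we obtain the equations on the right:
\[
\begin{array}{lll}
{[z',u_1]}=w_2 &\quad& \nu=0,\quad \zeta'\lambda_1=\lambda_2;\\
{[z,u_1]}=0 && \mu=\mu_1=0;\\
{[z,u_2]}=w_2 && \zeta=1,\quad\mu_2=0;\\
{[z,u_0]}=w_2 && \lambda_0=\lambda_2,\quad\mu_0=0;\\
{[u_0,u_1]}=w_2 && \lambda_1=1;\\
{[z',z]}=w_1 && \zeta'=1.
\end{array}
\]
The first row now gives $\lambda_2=1$, so $g$ is the identity on $U$.
\end{proof}

\begin{thm}\label{central}
Every automorphism of $G$ is central.
\end{thm}

\begin{proof}
It remains to show that $g$ is the identity on $T$. We first check that $E$ is invariant. If $E\ne0$, then $L$ is of type I and (T3) holds. The preimage $\widetilde T$ of $T$ in $L$ is $\alpha$-invariant, and
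\[p^b\widetilde T=\gen{p^{2b}u_0}\oplus\gen{w_{s-1},w_s}\oplus E,\qquad [T,T]=\gen{w_0,w_1}\oplus E.\]
Since $s\ge3$ and $\gen{u_0}\cap L'=0$, these two groups intersect in $E$. So $E$ is invariant.

By Proposition \ref{rigid}, $h$ therefore induces the identity on $(D\oplus E)/E$. Hence $g$ preserves $\beta_0$ and $\beta_1$. For $y\in T$ we have $f(y)\equiv\chi_1(y)w_{s-1}+\chi_2(y)w_s$ modulo $E$. So $g$ preserves $\chi_1$ and $\chi_2$, by \eqref{equiv}. Lemma \ref{lemT}(b) completes the proof.
\end{proof}

We can now prove Theorem A.

\begin{proof}[Proof of Theorem A]
Write $B=\Lambda^r\oplus E$, where $E$ has exponent less than $p^b$. In case (ii) take $U=U_{r-2}$ and type I. In case (i), where $E=0$, take
\begin{itemize}
\item $U=U^*$ and type II, if $r=3$ and $d=5$;
\item $U=U_{r-1}$ and type II, if $r=3$ and $d\ne5$, or if $d=r+1$;
\item $U=U_{r-2}$ and type I, if $r\ge4$ and $d\ne r+1$.
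\end{itemize}
Choose $T$ with $U\oplus T\cong A$. In case (ii), $T$ has $d-r\ge\ell+2$ factors of order $p^b$, so (T1)--(T3) hold. In case (i), $d-\rk(U)$ is $0$ or at least $2$, and it is $0$ when $U=U^*$. If it is $0$, then $T$ is zero or its homocyclic component of largest exponent has rank at least $4$. So (T1)--(T3) hold again. In all cases $W\cong\Lambda^{r-1}\oplus E$. Thus $G$ has exponent $p^{k+b}$, $G/\Z(G)\cong A$ and $\Z(G)\cong B^{[k]}$.

Since $Z\le pL+L'$, the group $G$ is purely non-abelian. Let $\varphi,\psi\in N$. For $x\in L_0$ we have $p^bx\in L'$, so $\varphi(x)\in\Omega_b(Z)=\gen{p^ku_0}\oplus W$. The map $\psi$ vanishes on this group, because $W\le L'$ and $p^kZ=0$. So $\psi\varphi$ vanishes on $L_0$. If $\varphi(u_0)\equiv cp^bu_0$ and $\psi(u_0)\equiv c'p^bu_0$ modulo $W$, then $\psi\varphi(u_0)=cc'p^{2b}u_0$. Hence $N$ is commutative.

The group $L/L'$ is the direct sum of $V_0$ and a cyclic group of order $p^{k+b}$ or $p^k$, and $A\cong\Lambda\oplus V_0$. By Theorem \ref{central} and Lemma \ref{circle},
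\[\Aut(G)\cong\Hom(L/L',Z)\cong B^{[k]}\times\Hom(V_0,B)\cong\Hom(A,B)^{[k]}.\qedhere\]
\end{proof}

\section{Groups $G$ with $\Aut(G)\cong\C_{p^k}\times\C_{p^b}^{\,n-1}$}

In this section we prove Theorem B. The main point is to rule out $n=2q$ for primes $q$, by finding non-central automorphisms when $B$ has rank $2$.

Given two alternating forms on a module, we call a submodule \emph{isotropic} if both forms vanish on it. The following lemma is a consequence of R. Scharlau's classification of pairs of alternating forms \cite{Sc76}. We include a short proof.

\begin{lemma}\label{iso}
Let $\omega_1,\omega_2$ be alternating forms on a vector space of dimension $m$ over a field of characteristic different from $2$. Then there is an isotropic subspace of dimension at least $m/2$.
\end{lemma}

\begin{proof}
Let $m>0$. It suffices to find an isotropic subspace $I\ne0$ whose orthogonal space $I^\perp$, with respect to both forms, has codimension at most $\dim I$. We can then apply induction to $I^\perp/I$. If $\omega_1$ is degenerate, let $I$ be a line in its radical. Otherwise $\omega_2(v,v')=\omega_1(\theta v,v')$ for an operator $\theta$ which is self-adjoint with respect to $\omega_1$. Then $\omega_1(v,\theta^iv)=0$ for all $v$ and $i$, and we may take for $I$ the span of the vectors $\theta^iv$, for any $v\ne0$.
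\end{proof}

\begin{prop}\label{ranktwo}
In the situation of Theorem \ref{shape}, suppose that $A\cong\C_{p^b}^d$ and $B\cong\C_{p^b}^r$ with $r\le2$. Then $r=2$, $k=b$, and $d$ is even and at least $6$.
\end{prop}

\begin{proof}
Recall that $d\ge4$ and that every automorphism acts trivially on $A=L/R$. Put $\Lambda=\mathbb Z/p^b\mathbb Z$. Let $\omega_1,\omega_2:A\times A\to\Lambda$ be the coordinates of the bracket in a basis of $B$, with $\omega_2=0$ if $r=1$. Bars denote images in $\bar A=A/pA=L/(pL+L')$, and the forms induced on this space. Define
\[f:A\to R/p^bR\cong\Lambda^r,\qquad f(x+R)=p^bx+p^bR.\]
Let $S$ be the kernel of the induced map $\bar A\to R/pR$. It has codimension at most $2$. If $\bar x\in S$, then $p^bx=p\rho$ for some $\rho\in R$, and $p^{b-1}x-\rho\in\Omega_1(L)$. Applying this to a basis of $S$, we get a homomorphism $\iota:S\to\Omega_1(L)$ with $\iota(\bar x)\equiv p^{b-1}x$ modulo $R$.

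We shall use the following observation twice. Let $I\le\bar A$ be isotropic, and let $\eta:\bar A\to I$ be a non-zero linear map with $\eta(I)=0$ and
\begin{equation}\label{skew}
\bar\omega_i(\eta v,v')+\bar\omega_i(v,\eta v')=0\qquad(v,v'\in\bar A,\ i=1,2).
\end{equation}
Then \emph{there is no additive map $\delta:L\to L$ such that $\delta(L')=0$ and $\delta(x)\equiv p^{b-1}\eta(\bar x)$ modulo $R$ for all $x$.} Indeed, such a map satisfies $[\delta x,x']+[x,\delta x']=0$ and $[\delta x,\delta x']=0$, so $1+\delta$ is an endomorphism of the Lie ring $L$. It induces $1$ or $1+\eta$ on the Frattini quotient $\bar A$, and hence is an automorphism. But it acts non-trivially on $A$.

\smallskip
\noindent{\bf Step 1.} \emph{There are no subspaces $I\le J$ of $\bar A$ such that $I\le S$, both forms vanish on $I\times J$, and $1\le\operatorname{codim}J\le\dim I$.}

Otherwise put $c=\operatorname{codim}J$. For $\eta\in\Hom(\bar A/J,I)$, the left side of \eqref{skew} is an alternating form on $\bar A/J$. So \eqref{skew} imposes at most $c(c-1)$ linear conditions on a space of dimension at least $c^2$, and has a solution $\eta\ne0$. Now $\delta(x)=\iota\eta(\bar x)$ contradicts the observation.

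Taking $\dim I=1$, we see that $\bar\omega_1(v,\cdot)$ and $\bar\omega_2(v,\cdot)$ are linearly independent for every non-zero $v\in S$. In particular $r=2$.

\smallskip
\noindent{\bf Step 2.} \emph{$d$ is even.}

Suppose $d=2j+1$. The kernel of $f$ contains a direct summand $K$ of $A$ of rank $2j-1$. Extend a basis of $K$ to one of $A$, and lift the matrices of $\omega_1,\omega_2$ to alternating integer matrices. Apply Lemma \ref{iso} over $\mathbb Q$, to the span of the first $2j-1$ basis vectors and to the whole space. Intersecting with $\mathbb Z^d$ and reducing modulo $p^b$, we obtain isotropic direct summands $X_1\le K$ and $X_2$ of $A$, of ranks $j$ and $j+1$.

If $I=\bar X_1\cap\bar X_2$ is non-zero, then $I$ and $J=\bar X_1+\bar X_2$ contradict Step 1, since $\operatorname{codim}J=\dim I$. So $A=X_1\oplus X_2$. As $f(X_1)=0$, a basis of $X_1$ lifts to elements of $\Omega_b(L)$. They generate a subgroup $\widetilde X_1$ with $L=\widetilde X_1\oplus\widetilde X_2$, where $\widetilde X_2$ is the full preimage of $X_2$. The bracket vanishes on each summand, and $L'\le\widetilde X_2$. So the map which is $1$ on $\widetilde X_1$ and $-1$ on $\widetilde X_2$ is an automorphism. It acts non-trivially on $A$, a contradiction.

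\smallskip
\noindent{\bf Step 3.} \emph{$k=b$.}

Suppose $k>b$, and put $d=2j$. We use \eqref{Rsplit}, in which $W$ is now cyclic. Let $x_2,\dots,x_d$ lift a basis of the group $A_0$ in the proof of Theorem \ref{shape}. Then $p^bx_i\in L'\le\gen{p^kx_1}\oplus W$ for $i\ge2$. After subtracting multiples of $p^{k-b}x_1$, we may assume $p^bx_i\in W$. Put $L_0=\gen{x_2,\dots,x_d}+W$. Comparing orders gives $L=\gen{x_1}\oplus L_0$. We also have $p^{2b}L_0=0$.

The image $\bar L_0$ is a hyperplane of $\bar A$, and $S\cap\bar L_0$ has codimension at most $1$ in $\bar L_0$. By Lemma \ref{iso}, $\bar L_0$ contains an isotropic subspace $I$ of dimension $j$. The space $\Hom(\bar A/I,I)$ has dimension $j^2$. On it, \eqref{skew} imposes at most $j(j-1)$ conditions, and $\eta(\bar L_0)\le S$ imposes at most $j-1$ more. So there is a common solution $\eta\ne0$.

Choose $y\in L_0$ with $\bar y=\eta(\bar x_1)$. Define $\delta(x_1)=p^{b-1}y$, and $\delta(x)=\iota\eta(\bar x)$ for $x\in L_0$. Since $k+b-1\ge2b$, the map $\delta$ is well defined and vanishes on $\gen{p^kx_1}\oplus W\ge L'$. This contradicts the observation.

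\smallskip
\noindent{\bf Step 4.} \emph{$d\ne4$.}

Suppose $d=4$. By Step 3, $R=B$ and $f$ maps $A$ to $B$. By Step 1, applied with $I=J$, the space $S$ contains no isotropic plane. By Lemma \ref{iso}, $S$ is therefore a plane, and it is not isotropic. Hence $f$ is onto, and $K=\ker f$ is a direct summand of rank $2$ with $\bar K=S$. We can choose the basis of $B$ so that $\omega_1$ is non-degenerate on $K$ and $\omega_2$ vanishes on $K$.

By the last part of Step 1, $\omega_2$ induces a perfect pairing $K\times A/K\to\Lambda$. Since $p$ is odd, $\omega_2\wedge\omega_2$ generates the module of alternating $4$-forms on $A$. Adding a multiple of $\omega_2$ to $\omega_1$, which is a change of basis in $B$, we may assume $\omega_1\wedge\omega_2=0$. Let $M$ be the orthogonal complement of $K$ with respect to $\omega_1$. Evaluating $\omega_1\wedge\omega_2$ on a basis adapted to $A=K\oplus M$ shows that $\omega_2$ vanishes on $M$.

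Let $w_1,w_2$ be the basis of $B$ in which the bracket is $\omega_1w_1+\omega_2w_2$. Choose $m_1,m_2\in L$ lifting a basis of $M$, with $p^bm_i=w_i$. Choose $z_1,z_2\in L$ lifting the basis of $K$ which is dual to it under $\omega_2$. Then $L=\gen{m_1}\oplus\gen{m_2}\oplus\gen{z_1}\oplus\gen{z_2}$, and
\[[z_1,m_1]=[z_2,m_2]=w_2,\qquad[z_1,m_2]=[z_2,m_1]=0,\]
while $[z_1,z_2]$ and $[m_1,m_2]$ lie in $\gen{w_1}$. So the map which negates $z_1,m_1$ and fixes $z_2,m_2$ is an automorphism. It acts non-trivially on $A$, and this contradiction completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem B]
Suppose (i) holds. By Theorem \ref{shape}, the group in (i) is isomorphic to $\Hom(A,B)^{[k']}$, where $A$ and $B$ have a common exponent $p^{b'}$ and $t(A)\ge2$. The two largest cyclic factors of this group have orders $p^{k'}$ and $p^{b'}$. So $k'=k$, $b'=b$ and $\Hom(A,B)\cong\C_{p^b}^n$. Hence $A\cong\C_{p^b}^d$ and $B\cong\C_{p^b}^r$, with $n=dr$ and $d\ge4$. By Proposition \ref{ranktwo}, either $r\ge3$, or $r=2$ and $d$ is even and at least $6$. In both cases (ii) holds. Taking $X=\C_p$ and $k=b=1$, we see that (iii) also implies (ii).

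Conversely, assume (ii). The positive integers which are not products of two factors greater than $2$ are $1$, $8$, the primes and the doubles of primes. So $n=dr$ with $3\le r\le d$, and $d\ge4$ because $n\ge12$. Theorem A(i), with $A=\C_{p^b}^d$ and $B=\C_{p^b}^r$, gives (i).

For (iii), let $X_q\ne1$ be the Sylow $q$-subgroup of $X$, and let $q^c$ be its exponent. Apply Theorem A(i) for the prime $q$, with $A=X_q^d$, $B=\C_{q^c}^r$ and $k=b=c$. It gives a $q$-group $G_q$ with $\Aut(G_q)\cong\Hom(A,B)\cong X_q^n$. The direct product of the groups $G_q$ has automorphism group $X^n$.
\end{proof}

\section{Groups $G$ of order $p^{n+6}$ with $\Aut(G)=\Autcent(G)$ non-abelian}

In this section we keep the commutator pattern of the group in \cite[Section 2]{JY12} and raise the order of its third generator. The idea of raising the orders of generators to make $\Autcent(G)$ non-abelian is used in \cite{Ca15}, where it is attributed to Zurek.

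Let $n\ge3$, and let $L=\gen{x_1}\oplus\gen{x_2}\oplus\gen{x_3}\oplus\gen{x_4}$, where the generators have orders $p^n,p^2,p^3,p$. Put $w_1=p^{n-1}x_1$, $w_2=px_2$ and $w_3=p^2x_3$, and define
\begin{equation}\label{last}
\begin{gathered}
{}[x_1,x_2]=[x_2,x_4]=w_2,\qquad[x_1,x_3]=[x_1,x_4]=w_3,\\
[x_2,x_3]=w_1,\qquad[x_3,x_4]=0.
\end{gathered}
\end{equation}
Let $G$ be the corresponding group. It has order $p^{n+6}$ and exponent $p^n$. Bracketing with $x_4$ and $x_2$ shows that $Z=pL$. So $\Z(G)=\Phi(G)$, and $G$ is purely non-abelian.

\begin{proof}[Proof of Theorem C]
Let $\alpha$ be an automorphism of $L$, and put $V=L/pL$. The image $\gen{x_4}$ of $\Omega_1(L)$ in $V$ is invariant, and hence so is $Y=[x_4,V]=\gen{w_2,w_3}$. Three more subspaces of $V$ are then invariant:
\begin{itemize}
\item $\{v\in V\mid[v,V]\le Y\}=\gen{x_1,x_4}$;
\item the image $\gen{x_2,x_4}$ of $\{x\in L\mid px\in Y\}$;
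\item the centralizer $\gen{x_3,x_4}$ of $x_4$.
\end{itemize}
So, modulo $pL$, we have $\alpha(x_4)\equiv\lambda_4x_4$ and $\alpha(x_i)\equiv\lambda_ix_i+\mu_ix_4$ for $i\le3$, with $\lambda_i,\mu_i\in\mathbb F_p$ and $\lambda_i\ne0$. Taking multiples, we find
\[\alpha(w_1)=\lambda_1w_1,\qquad\alpha(w_2)\in\lambda_2w_2+\gen{x_1,x_3},\qquad\alpha(w_3)\in\lambda_3w_3+\gen{x_1}.\]

We now apply $\alpha$ to \eqref{last}. The relation $[x_2,x_4]=w_2$ gives $\lambda_4=1$ and $\alpha(w_2)=\lambda_2w_2$. The relation $[x_1,x_4]=w_3$ gives $\lambda_1=\lambda_3$ and $\alpha(w_3)=\lambda_3w_3$. Next, $[x_2,x_3]=w_1$ gives $\lambda_2\lambda_3w_1+\lambda_2\mu_3w_2=\lambda_1w_1$, so $\lambda_2=1$ and $\mu_3=0$. From $[x_1,x_3]=w_3$ we get $\lambda_1=\lambda_3=1$. Finally $[x_1,x_2]=w_2$ gives $\mu_2w_3-\mu_1w_2=0$, so $\mu_1=\mu_2=0$. Hence $\alpha$ is central.

The exponents of $Z$ and $L/L'$ are both $p^{n-1}$, and that of $L'$ is $p$. Since $p(L/L')\cong\C_{p^{n-2}}\times\C_p$ is not cyclic, $\Autcent(G)$ is non-abelian by Theorem \ref{AY}(b).
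\end{proof}

\end{document}
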